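\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dist}{\operatorname{dist}}
\allowdisplaybreaks

\begin{document}

\title{Sharp Rates and Censoring Thresholds for Communication-Censored Linearized ADMM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The communication-censored linearized ADMM (COLA) of Li, Liu, Tian and Ling solves a decentralized convex problem with one gradient and at most one broadcast per node and iteration. Its known guarantees are convergence for summable censoring thresholds and, under strong convexity, an iteration complexity of order $\kappa_f^2+\kappa_G^2$, where $\kappa_f$ and $\kappa_G$ are the condition numbers of the costs and of the graph. For its uncensored relative EXTRA, the order $\kappa_f+\kappa_G^2$ is known. We prove that COLA, with no change to its updates, has complexity of order $\kappa_f+\sqrt{\kappa_f}\kappa_G$. On graphs with comparable degrees, no choice of parameters and thresholds does better. The same result holds for EXTRA on every network. Both methods thus meet the lower bound $\sqrt{\kappa_f}\kappa_G$ on communication rounds when $\kappa_f\le\kappa_G^2$. A local momentum step makes COLA meet it for all $\kappa_f$ and $\kappa_G$. For general convex costs, we find the exact range of parameters that guarantees convergence and prove that square-summable thresholds suffice. Conversely, every non-increasing threshold sequence that is not square-summable makes COLA diverge on some problem.
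\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns the consensus optimization problem
\begin{equation}\label{eq:obj}
\min_{\tilde x\in\mathbb R^p}\ \sum_{i=1}^n f_i(\tilde x)
\end{equation}
over a connected network of $n\ge2$ nodes. Each smooth convex function $f_i$ is known only to node $i$, which can evaluate gradients and send messages to its neighbors. We ask how fast a simple gradient-based method can solve \eqref{eq:obj}, and how outdated the messages may be.

The decentralized linearized ADMM (DLM) \cite{DLM} and EXTRA \cite{EXTRA} solve \eqref{eq:obj} exactly with constant step sizes. Li, Liu, Tian and Ling \cite{COLA} obtained COLA from DLM by keeping a node silent until its variable has moved by a threshold $\tau^k$. They proved convergence for non-increasing summable thresholds. For strongly convex costs and geometric thresholds, their rate gives accuracy $\varepsilon$ in $O((\kappa_f^2+\kappa_G^2)\log(1/\varepsilon))$ iterations. Here $\kappa_f$ is the condition number of the costs, and $\kappa_G^2$ is, within a factor of two, that of the graph Laplacian. Liu, Li and Shi \cite{LLS} allowed nonsmooth terms and proved an ergodic $O(1/k)$ rate, again for summable thresholds. Er, Trimpe and Muehlebach \cite{ETM} proved an accelerated rate, up to an error proportional to the threshold, for an event-based ADMM that solves local subproblems.

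More is known without censoring. The optimal step size range of EXTRA was found in \cite{ZLiYan}, and linear convergence on this range was extended to strongly convex sums in \cite{YLiYan}. Li and Lin \cite{LiLin} proved a complexity of order $\kappa_f+\kappa_G^2$ for EXTRA, which is the best bound we know for methods of this form. Scaman et al.\ \cite{Scaman} showed that black-box gossip methods need $\Omega(\sqrt{\kappa_f}\kappa_G\log(1/\varepsilon))$ rounds on worst-case networks and costs, with $\kappa_f$ bounded away from one and no restriction on the dimension. This bound has been attained by accelerated dual ascent \cite{Scaman}, by combining Nesterov and Chebyshev acceleration \cite{KSR}, and by a randomized accelerated gradient tracking method \cite{OGT}.

We show that the dependence on $\kappa_G^2$ comes from the tuning and the analysis, and is not a property of COLA or EXTRA. Our results are as follows.
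\begin{itemize}
\item COLA has complexity of order $\kappa_f+\sqrt{\kappa_f}\kappa_G$ (Theorem \ref{thm:linear} and Corollary \ref{cor:tuned}). On a line or ring with fixed $\kappa_f$, this replaces $n^2$ by $n$. A lower bound for all parameters and thresholds matches it up to a constant times the ratio of the extreme degrees (Theorem \ref{thm:lower}).
\item With one local momentum step, the complexity has the optimal order $\sqrt{\kappa_f}\kappa_G$ in every regime (Corollary \ref{cor:tuned}).
\item For convex costs, square-summable thresholds suffice, on a larger range of parameters than in \cite{COLA} (Theorem \ref{thm:conv}). The range is exact, and so is the threshold condition among non-increasing sequences (Theorems \ref{thm:lower} and \ref{thm:osc}).
\item Linear convergence holds on this whole range under quadratic growth of the sum alone. Thresholds of order $k^{-r}$ give an error $O(k^{-r})$ for every $r>0$ (Theorem \ref{thm:growth} and Corollary \ref{cor:thr}), and this exponent is sharp.
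\end{itemize}

Section \ref{sec:algo} describes the algorithms, Section \ref{sec:conv} states the upper bounds, and Section \ref{sec:worst} gives the matching examples. The main proofs are in the appendices.

\textit{Notation.} For $A\succeq0$ we write $\|v\|_A^2=\ip{v}{Av}$, and $A^\dagger$ is the pseudoinverse. Local variables are stacked as $x=[x_1;\ldots;x_n]$, and $f(x)=\sum_i f_i(x_i)$. A vector is \emph{consensual} if its blocks are equal, and $\bar x$ is the orthogonal projection of $x$ onto such vectors. The set of consensual vectors whose block solves \eqref{eq:obj} is $X^*$, and $f^*$ is the optimal value.

Let $D$ be the degree matrix, with extreme entries $d_{\min}$ and $d_{\max}$. The Laplacians $L_o$ and $L_u$ are $D$ minus and plus the adjacency matrix. All three act blockwise on $\mathbb R^{np}$. Let $\lambda_2$ be the smallest positive eigenvalue of $L_o$. As in \cite{COLA}, $\kappa_G=\sqrt{\lambda_{\max}(L_u)/\lambda_2}$. The standard inequalities $d_{\max}\le\lambda_{\max}(L_o)\le\lambda_{\max}(L_u)\le2d_{\max}$ show in particular that $\kappa_G\ge1$.

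\section{Algorithm Development}\label{sec:algo}

\subsection{COLA: Communication-Censored Linearized ADMM}

Fix a penalty parameter $c>0$, a linearization parameter $\rho>0$ and thresholds $\tau^k\ge0$. Put
\[
K=cL_o,\qquad R=cL_u+\rho I,\qquad P=K+R=2cD+\rho I,\qquad S=R+\tfrac14K,
\]
\[
\Lambda=\lambda_{\max}(P)=2cd_{\max}+\rho,\qquad \ell=c\lambda_2 .
\]
Node $i$ holds a primal variable $x_i^k$, a dual variable $\mu_i^k$, and its last broadcast value $\hat x_i^k$. COLA \cite{COLA} is the recursion
\begin{align}
x^{k+1}&=x^k-P^{-1}\big(\nabla f(x^k)+K\hat x^k+\mu^k\big),\label{eq:x}\\
\hat x_i^{k+1}&=\begin{cases}x_i^{k+1},&\text{if }\|x_i^{k+1}-\hat x_i^k\|\ge\tau^{k+1}\quad\text{(node $i$ broadcasts)},\\ \hat x_i^k,&\text{otherwise},\end{cases}\label{eq:hat}\\
\mu^{k+1}&=\mu^k+K\hat x^{k+1}.\label{eq:mu}
\end{align}
The choice $\tau^k\equiv0$ gives DLM.

\subsection{M-COLA: COLA with Local Momentum}

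Suppose that every $f_i$ is $m$-strongly convex. Choose $\theta\in(0,1]$, set $w^0=x^0$, and replace \eqref{eq:x} by
\begin{equation}\label{eq:mom}
\begin{aligned}
y^k&=(1-\theta)w^k+\theta x^k,\\
x^{k+1}&=x^k-P^{-1}\big(\nabla f(y^k)+m(x^k-y^k)+K\hat x^k+\mu^k\big),\\
w^{k+1}&=(1-\theta)w^k+\theta x^{k+1}.
\end{aligned}
\end{equation}
We call the resulting method M-COLA. It equals COLA when $\theta=1$, and the variables $y^k,w^k$ are never transmitted. This averaging is the form of Nesterov's acceleration used for linearized ADMM in \cite{OCLP,Xu}. What is new here is its rate.

\subsection{Tradeoff between Communication and Computation}

The table lists the number of communication rounds, omitting constants and the logarithmic factor. For methods based on a mixing matrix, $\kappa_G^2$ stands for its inverse spectral gap.
\begin{center}
\begin{tabular}{|l|c|l|c|}\hline
Method&Rounds&Added mechanism&Censoring\\ \hline
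COLA \cite{COLA}&$\kappa_f^2+\kappa_G^2$&none&yes\\
EXTRA \cite{LiLin}&$\kappa_f+\kappa_G^2$&none&no\\
APAPC \cite{KSR}&$\sqrt{\kappa_f}\kappa_G+\kappa_G^2$&momentum&no\\
OPAPC \cite{KSR}, OGT \cite{OGT}&$\sqrt{\kappa_f}\kappa_G$&momentum, accelerated gossip&no\\ \hline
COLA, this paper&$\kappa_f+\sqrt{\kappa_f}\kappa_G$&none&yes\\
M-COLA, this paper&$\sqrt{\kappa_f}\kappa_G$&momentum&yes\\ \hline
\end{tabular}
\end{center}
For COLA and M-COLA, the entries also bound the gradients and the broadcasts per node. OPAPC and OGT need only $O(\sqrt{\kappa_f}\log(1/\varepsilon))$ gradients, so our optimality claims concern rounds and not gradient evaluations.

\section{Convergence and Rates of Convergence}\label{sec:conv}

\subsection{Preliminaries}

\begin{assumption}[\textbf{Network}]\label{a:net}
The graph is undirected and connected.
\end{assumption}
\begin{assumption}[\textbf{Convexity and smoothness}]\label{a:smooth}
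Each $f_i$ is convex with an $M$-Lipschitz gradient, where $M>0$, and \eqref{eq:obj} has a solution.
\end{assumption}
\begin{assumption}[\textbf{Initialization}]\label{a:init}
We have $\hat x^0=x^0$ and $\mu^0\in\operatorname{range}(K)$. An example is the \emph{zero start} $x^0=\hat x^0=\mu^0=0$.
\end{assumption}
\begin{assumption}[\textbf{Strong convexity}]\label{a:strong}
Each $f_i$ is $m$-strongly convex, where $0<m\le M$. We put $\kappa_f=M/m$.
\end{assumption}

Assumptions \ref{a:net}--\ref{a:init} hold throughout, while Assumption \ref{a:strong} is used only where stated. We use two standard facts \cite[Theorem 2.1.5]{Nesterov}. If $\varphi$ is convex with an $M$-Lipschitz gradient, then
\begin{equation}\label{eq:std}
\tfrac1{2M}\|\nabla\varphi(x)-\nabla\varphi(y)\|^2\le\varphi(x)-\varphi(y)-\ip{\nabla\varphi(y)}{x-y}\le\tfrac M2\|x-y\|^2,
\end{equation}
and its gradient is cocoercive: $\ip{\nabla\varphi(x)-\nabla\varphi(y)}{x-y}\ge\frac1M\|\nabla\varphi(x)-\nabla\varphi(y)\|^2$.

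Fix $x^*\in X^*$, let $\mu^*=-\nabla f(x^*)$, and define
\[
e^k=x^k-x^*,\qquad \Delta^k=x^{k+1}-x^k,\qquad E^k=x^k-\hat x^k,\qquad \zeta^k=\mu^k-\mu^*+KE^k.
\]
Let $g^k=\nabla f(x^k)-\nabla f(x^*)$ for COLA, and $g^k=\nabla f(y^k)+m(x^k-y^k)-\nabla f(x^*)$ for M-COLA.

\begin{lemma}\label{lem:rec}
The vector $\mu^*$ does not depend on $x^*$. For all $k\ge0$ we have $\zeta^k\in\operatorname{range}(K)$, $\|E^k\|^2\le n(\tau^k)^2$, and
\begin{equation}\label{eq:rec}
R\Delta^k+g^k+\zeta^{k+1}=KE^k,\qquad \zeta^{k+1}-\zeta^k=K(e^{k+1}-E^k).
\end{equation}
\end{lemma}
\begin{proof}See Appendix \ref{app:lemmas}.\end{proof}

We use the energy and the dissipation
\[
V^k=\|e^k\|_R^2+\tfrac12\|e^k\|_K^2+\|\zeta^k\|_{K^\dagger}^2,\qquad
N^k=\|\Delta^k\|_R^2+\tfrac12\|e^k\|_K^2+\tfrac12\|e^{k+1}\|_K^2 .
\]
They satisfy $V^k\ge\|e^k\|_S^2\ge\rho\|e^k\|^2$ and $N^k\ge\|\Delta^k\|_S^2$. The term $\frac12\|e^k\|_K^2$ is the device by which \cite{ZLiYan,YLiYan} enlarge the step size of EXTRA. Here it leads to the condition
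\begin{equation}\label{eq:cond}
\lambda_{\min}(S)=\rho+c\,\lambda_{\min}\big(L_u+\tfrac14L_o\big)>\tfrac M2 .
\end{equation}
We treat two settings together.
\begin{itemize}
\item[(A)] COLA is run under \eqref{eq:cond}. Put $\theta=1$, $\gamma=1-\sqrt{M/(2\lambda_{\min}(S))}$, $B^k=0$ and $G^k=\ip{g^k}{e^k}$.
\item[(B)] M-COLA is run under Assumption \ref{a:strong} with $\rho\ge2\theta M+4m$. Put $\gamma=\frac12$, $B^k=\frac2\theta\varphi(w^k)$ and $G^k=m\|e^k\|^2$, where
\[
\varphi(w)=f(w)-f(x^*)-\ip{\nabla f(x^*)}{w-x^*}-\tfrac m2\|w-x^*\|^2\ge0 .
\]
\end{itemize}

\begin{lemma}\label{lem:desc}
In settings (A) and (B),
\begin{equation}\label{eq:desc}
V^{k+1}+B^{k+1}\le V^k+(1-\theta)B^k-\gamma\Big(\frac{N^k}2+G^k+\frac{\|g^k\|^2}{2M}\Big)+\frac{16\Lambda+2M}{\gamma}\|E^k\|^2 .
\end{equation}
\end{lemma}
\begin{proof}See Appendix \ref{app:lemmas}.\end{proof}

The censoring error enters \eqref{eq:desc} only through its square, even without strong convexity. The corresponding estimate in \cite{COLA} is linear in $\|E^k\|$, which is why summability is required there.

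\subsection{Convergence}

\begin{theorem}\label{thm:conv}
Run COLA under \eqref{eq:cond}. If $\sum_k(\tau^k)^2<\infty$, then $x^k$ converges to a point of $X^*$ and $\mu^k\to\mu^*$. For arbitrary thresholds and all $T\ge1$,
\begin{equation}\label{eq:erg}
\frac1T\sum_{k<T}\Big(f(\bar x^k)-f^*+\|x^k-\bar x^k\|^2\Big)\le\frac CT\Big(1+\sum_{k<T}(\tau^k)^2\Big),
\end{equation}
where $C$ depends neither on $T$ nor on the thresholds.
\end{theorem}
\begin{proof}See Appendix \ref{app:conv}.\end{proof}

Theorem 1 of \cite{COLA} assumes non-increasing summable thresholds and $\rho+c\lambda_{\min}(L_u)>M/2$. On a bipartite graph the latter means $\rho>M/2$. In contrast, \eqref{eq:cond} holds on any graph once $\rho+cd_{\min}/2>M/2$, because $L_u+\frac14L_o\succeq\frac12D$. The ergodic bound of \cite{LLS}, which also covers nonsmooth terms, contains $(\sum_{k<T}\tau^k)^2$ where \eqref{eq:erg} contains the sum of squares.

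\subsection{Rates of Convergence}

Under Assumption \ref{a:strong}, the rate is governed by
\[
\delta_0=\min\Big\{\frac m\Lambda,\frac\ell M\Big\}=\min\Big\{\frac m{2cd_{\max}+\rho},\ \frac{c\lambda_2}M\Big\}.
\]

\begin{theorem}\label{thm:linear}
Let Assumption \ref{a:strong} hold. In setting (A) or (B), put $\delta=\min\{\theta,\gamma\delta_0/12\}$. Then, for arbitrary thresholds and all $k\ge0$,
\begin{equation}\label{eq:main}
V^k\le2(1+\delta)^{-k}(V^0+B^0)+\frac{20n(\Lambda+M)}\gamma\sum_{j<k}(1+\delta)^{j-k}(\tau^j)^2 .
\end{equation}
\end{theorem}
\begin{proof}See Appendix \ref{app:linear}.\end{proof}

The rates in \cite{COLA,LiLin} contain a further restriction of order $\kappa_G^{-2}$. We avoid it by adding to the energy a multiple of $\ip{Re^k}{K^\dagger\zeta^k}$. Cross terms are standard for primal-dual dynamics \cite{QuLi}, and weighting them by an inverse operator is an idea from hypocoercivity \cite{DMS}. For the continuous-time primal-dual flow, Ozaslan and Jovanovi\'c \cite{OJ} obtained a rate that does not depend on the condition number of the constraint matrix. Theorem \ref{thm:linear} has this feature in discrete time, on the full stability range and with censoring.

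\begin{corollary}\label{cor:tuned}
Let Assumption \ref{a:strong} hold and take $c=\sqrt{mM/(\lambda_2\lambda_{\max}(L_u))}$.
\begin{itemize}
\item[(i)] For COLA with $\rho=2M$, we have $1/\delta\le48(\kappa_f+\sqrt{\kappa_f}\kappa_G)$.
\item[(ii)] For M-COLA with $\rho=6\sqrt{mM}$ and $\theta=1/\sqrt{\kappa_f}$, we have $1/\delta\le192\sqrt{\kappa_f}\kappa_G$.
\end{itemize}
In both cases, thresholds $\tau^k\le\alpha(1+\delta)^{-k}$ give
\[
\rho\|x^k-x^*\|^2\le(1+\delta)^{-k}\big(2V^0+2B^0+80n(\Lambda+M)\alpha^2/\delta\big).
\]
\end{corollary}
\begin{proof}
This value of $c$ gives $M/\ell=\sqrt{\kappa_f}\kappa_G$ and $cd_{\max}\le\sqrt{mM}\kappa_G$. In (i), $\lambda_{\min}(S)\ge2M$, so $\gamma\ge\frac12$, and $\Lambda/m\le2\kappa_f+2\sqrt{\kappa_f}\kappa_G$. In (ii), $\rho\ge2\theta M+4m$ and $\Lambda/m\le8\sqrt{\kappa_f}\kappa_G$. The last claim follows from \eqref{eq:main} and $\sum_{j\ge0}(1+\delta)^{-j}\le2/\delta$.
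\end{proof}

The threshold scale $\alpha$ is arbitrary and affects the complexity only through a logarithm. If an explicit constant is not needed, strong convexity can be dropped.

\begin{theorem}\label{thm:growth}
Run COLA under \eqref{eq:cond}. Suppose that $f(x)-f^*\ge\bar m\dist(x,X^*)^2$ for some $\bar m>0$ and all consensual $x$. Then there are $C,\delta>0$, independent of the thresholds, such that
\[
\dist(x^k,X^*)^2\le C\Big((1+\delta)^{-k}+\sum_{j<k}(1+\delta)^{j-k}(\tau^j)^2\Big).
\]
\end{theorem}
\begin{proof}See Appendix \ref{app:growth}.\end{proof}

\begin{corollary}\label{cor:thr}
Under the hypotheses of Theorem \ref{thm:linear} or \ref{thm:growth}, the distance $\dist(x^k,X^*)$ tends to zero if $\tau^k\to0$. It decays geometrically if $\tau^k$ does, and it is $O(k^{-r})$ if $\tau^k=O(k^{-r})$ with $r>0$.
\end{corollary}
\begin{proof}
Splitting the sum at $j=k/2$ shows that it is $O\big((1+\delta)^{-k/2}+\sup_{j\ge k/2}(\tau^j)^2\big)$ for bounded thresholds.
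\end{proof}

For comparison, Theorems 2 and 3 of \cite{COLA} require Assumption \ref{a:strong} and $\rho>M^2/(2m)$. For polynomial thresholds they require $r>1$ and give exponents below $r-\frac12$.

\section{Worst-Case Examples}\label{sec:worst}

All examples in this section use the zero start.

\subsection{Decentralized Least Squares}

Scalar quadratic costs already show that \eqref{eq:cond} and $\delta_0$ are sharp. Let $\omega=\lambda_{\max}(P)/\lambda_{\min}(P)$, so that $\omega\le d_{\max}/d_{\min}$.

\begin{theorem}\label{thm:lower}
Fix a connected graph, $c,\rho>0$, and $0<m\le M$.
\begin{itemize}
\item[(i)] If \eqref{eq:cond} fails, there are quadratic costs with Hessians $MI$ for which COLA with $\tau^k\equiv0$ does not converge to the solution.
\item[(ii)] Fix any thresholds. Suppose that $C>0$ and $q\in(0,1)$ are such that COLA satisfies $\|x^k-x^*\|^2\le C(1+V^0)q^k$ for all $k$ and all costs obeying Assumptions \ref{a:smooth} and \ref{a:strong}. Then \eqref{eq:cond} holds and
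\[
\frac1{1-q}\ge\frac1{8\omega\delta_0}\ge\frac{\kappa_f+\sqrt{\kappa_f}\kappa_G}{24\omega}.
\]
\end{itemize}
\end{theorem}
\begin{proof}See Appendix \ref{app:lower}.\end{proof}

For admissible $c,\rho$ and sufficiently fast geometric thresholds, the best value of $1-q$ therefore lies between $\gamma\delta_0/13$ and $8\omega\delta_0$. On graphs with comparable degrees, COLA itself cannot reach the order $\sqrt{\kappa_f}\kappa_G$ when $\kappa_f\gg\kappa_G^2$, so a modification such as \eqref{eq:mom} is needed there.

\begin{remark}[EXTRA]
Let $W$ be a symmetric mixing matrix with $-I\preceq W\preceq I$, whose fixed vectors are exactly the consensual ones. Put $\chi=1/(1-\lambda_2(W))$, where $\lambda_2(W)$ is its largest eigenvalue below one. EXTRA with matrices $W$ and $(I+W)/2$ and step size $1/\Lambda$ is the uncensored recursion \eqref{eq:x}--\eqref{eq:mu} with
\[
P=\Lambda I,\qquad K=\tfrac\Lambda2(I-W),\qquad R=P-K,\qquad \mu^0=Kx^0 .
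\]
For setting (A), the proofs of \eqref{eq:main} and of $1-q\le8\omega\delta_0$ use only that $P=K+R\succ0$, that $R,K\succeq0$, and that $\ker K$ is the consensus subspace. They apply here with $\ell=\Lambda/(2\chi)$ and $\omega=1$.

The choice $\Lambda=\max\{8M,\sqrt{mM\chi}\}$ gives $\gamma\ge\frac12$ and $\delta_0\ge m/(2\Lambda)$. Every choice satisfying $\lambda_{\min}(S)>M/2$ has $1/\delta_0\ge\max\{\kappa_f/2,\sqrt{2\kappa_f\chi}\}$. Hence optimally tuned EXTRA has complexity $\Theta((\kappa_f+\sqrt{\kappa_f\chi})\log(1/\varepsilon))$ as $\varepsilon\to0$, for every such $W$.
\end{remark}

\subsection{Oscillations Sustained by Censoring}

To show that the threshold conditions are sharp, we must use the errors that rule \eqref{eq:hat} actually produces. Consider a regular graph whose Laplacian has an eigenvector $\sigma\in\{-1,1\}^n$ with eigenvalue $\lambda>0$. Examples are regular bipartite graphs and complete graphs of even order. Then $s=c\lambda/\Lambda$ lies in $(0,1)$. Choose any $0<a\le\min\{s,1-s\}/8$ and put $J=\lceil35/a\rceil$.

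\begin{theorem}\label{thm:osc}
On such a graph, fix any $c,\rho,M>0$ and any non-increasing thresholds.
\begin{itemize}
\item[(i)] If $\sum_k(\tau^k)^2=\infty$, there are costs on $\mathbb R^2$ satisfying Assumption \ref{a:smooth} for which the COLA iterates obey $\|x^k\|\to\infty$.
\item[(ii)] There is $\eta_0>0$, depending only on $a$, with the following property. If $0<m\le\eta_0\Lambda$, there are quadratic costs with Hessians $mI$ for which any $2J$ consecutive times $k\ge1$ include one at which all nodes broadcast and
\[
\|x^k-x^*\|+\|x^{k+1}-x^*\|\ge\tfrac a{18}\sqrt n\,\tau^k .
\]
\end{itemize}
\end{theorem}
\begin{proof}See Appendix \ref{app:osc}.\end{proof}

By Theorem \ref{thm:conv} and part (i), a non-increasing threshold sequence guarantees convergence for all problems satisfying \eqref{eq:cond} if and only if it is square-summable. By part (ii), the exponent $r$ in Corollary \ref{cor:thr} cannot be increased.

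\begin{remark}
Part (ii) also limits what censoring can save. On a ring whose length is a multiple of four, the periodic pattern $(1,1,-1,-1)$ has $\lambda=2$. With the parameters of Corollary \ref{cor:tuned}(i) and $\kappa_f\le\kappa_G^2$, we have $s\in[\frac16,\frac12]$ and $m/\Lambda\le1/\kappa_G$. So $a=\frac1{48}$ works on all sufficiently long rings of this kind. There, no non-increasing thresholds reduce the worst-case broadcast frequency by more than an absolute constant factor.
\end{remark}

\section{Conclusion}

On graphs with comparable degrees, the complexity of COLA has exact order $\kappa_f+\sqrt{\kappa_f}\kappa_G$, and local momentum reduces it to the optimal order $\sqrt{\kappa_f}\kappa_G$. For convex costs, condition \eqref{eq:cond} and square-summability are sharp. We have not optimized the numerical constants. For COLA on strongly irregular graphs, the factor $\omega$ remains between the upper and lower bounds.

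\appendices

\section{Proofs of Lemmas \ref{lem:rec} and \ref{lem:desc}}\label{app:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:rec}]
By optimality, $\nabla f(x^*)$ is orthogonal to the consensual vectors. Hence it lies in $\operatorname{range}(K)$, and so does $\zeta^k$ by Assumption \ref{a:init} and \eqref{eq:mu}. For $x^*,x'\in X^*$ this orthogonality gives $\ip{\nabla f(x^*)-\nabla f(x')}{x^*-x'}=0$, so the two gradients agree by cocoercivity. The bound on $E^k$ follows from \eqref{eq:hat} and $E^0=0$.

By \eqref{eq:mu}, $\zeta^{k+1}=\mu^k-\mu^*+Kx^{k+1}$. Subtracting $\zeta^k$ and using $Kx^*=0$ gives the second identity in \eqref{eq:rec}. The primal update reads $P\Delta^k+g^k+Kx^k-KE^k+\mu^k-\mu^*=0$. Substituting $\mu^k-\mu^*=\zeta^{k+1}-Kx^{k+1}$ gives the first.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:desc}]
We omit the index $k$ and write $+$ for $k+1$.

\textbf{Step 1.} We show that in both settings
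\begin{equation}\label{eq:oracle}
2\ip g{e^+}\ge B^+-(1-\theta)B+\gamma\big(G+\|g\|^2/M\big)-(1-\gamma)\|\Delta\|_S^2 .
\end{equation}
In setting (A), cocoercivity and Young's inequality give
\[
2\ip ge\ge\gamma G+\frac{2-\gamma}M\|g\|^2,\qquad
2\ip g\Delta\ge-\frac{2(1-\gamma)}M\|g\|^2-\frac M{2(1-\gamma)}\|\Delta\|^2 .
\]
Their sum implies \eqref{eq:oracle}, because $M/2=(1-\gamma)^2\lambda_{\min}(S)$.

In setting (B), $\varphi$ is convex with an $M$-Lipschitz gradient, and both $\varphi$ and $\nabla\varphi$ vanish at $x^*$. Put $\psi=\nabla\varphi(y)$, so that $g=\psi+me$. Since $w^+-y=\theta\Delta$, \eqref{eq:std} gives
\begin{align*}
\ip\psi{w^+-y}&\ge\varphi(w^+)-\varphi(y)-\tfrac12M\theta^2\|\Delta\|^2,\\
\ip\psi{y-w}&\ge\varphi(y)-\varphi(w),\\
\ip\psi{y-x^*}&\ge\varphi(y)+\tfrac1{2M}\|\psi\|^2 .
\end{align*}
We have $\theta e^+=(w^+-y)+(1-\theta)(y-w)+\theta(y-x^*)$. Adding the three inequalities with these weights and multiplying by $2/\theta$ yields
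\[
2\ip\psi{e^+}\ge B^+-(1-\theta)B+\|\psi\|^2/M-\theta M\|\Delta\|^2 .
\]
Moreover, $2m\ip e{e^+}\ge\frac32m\|e\|^2-2m\|\Delta\|^2$ and $\|\psi\|^2/M+m\|e\|^2\ge\|g\|^2/(2M)$. Since $(\theta M+2m)I\preceq\frac\rho2I\preceq\frac12S$, we obtain \eqref{eq:oracle} with $\gamma=\frac12$.

\textbf{Step 2.} By \eqref{eq:rec} and $\zeta^+\in\operatorname{range}(K)$,
\begin{align*}
\|e^+\|_R^2-\|e\|_R^2&=2\ip{KE-g-\zeta^+}{e^+}-\|\Delta\|_R^2,\\
\|\zeta^+\|_{K^\dagger}^2-\|\zeta\|_{K^\dagger}^2&=2\ip{\zeta^+}{e^+-E}-\|e^+-E\|_K^2 .
\end{align*}
Add these and $\frac12\|e^+\|_K^2-\frac12\|e\|_K^2$. In the remaining term $-2\ip{\zeta^+}E$, substitute $\zeta^+=KE-R\Delta-g$. The result is the identity
\begin{equation}\label{eq:identity}
V^+-V=-N-2\ip g{e^+}+2\ip{R\Delta+2Ke^++g}E-3\|E\|_K^2 .
\end{equation}
Young's inequality gives
\begin{gather*}
2\ip{R\Delta}E\le\tfrac\gamma2\|\Delta\|_R^2+\tfrac2\gamma\|E\|_R^2,\qquad
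4\ip{Ke^+}E\le\tfrac\gamma4\|e^+\|_K^2+\tfrac{16}\gamma\|E\|_K^2,\\
2\ip gE\le\tfrac\gamma{2M}\|g\|^2+\tfrac{2M}\gamma\|E\|^2 .
\end{gather*}
As $2R+16K\preceq16\Lambda I$, the three right sides sum to at most $\frac\gamma2N+\frac\gamma{2M}\|g\|^2+\frac{16\Lambda+2M}\gamma\|E\|^2$. Inserting this and \eqref{eq:oracle} into \eqref{eq:identity}, and using $\|\Delta\|_S^2\le N$, proves \eqref{eq:desc}.
\end{proof}

\section{Proof of Theorem \ref{thm:conv}}\label{app:conv}

\begin{proof}
\textbf{Step 1.} We have $\|x^k-\bar x^k\|^2\le\|e^k\|_K^2/\ell\le2N^k/\ell$. Consider the convex function $x\mapsto f(x)-f^*-\ip{\nabla f(x^*)}{x-x^*}$. Its value at $\bar x^k$ is $f(\bar x^k)-f^*$. At $x^k$ its gradient is $g^k$ and its value is at most $G^k$. By \eqref{eq:std},
\[
f(\bar x^k)-f^*\le G^k+\ip{g^k}{\bar x^k-x^k}+\frac M2\|\bar x^k-x^k\|^2\le G^k+\frac{\|g^k\|^2}{2M}+\frac{2M}\ell N^k .
\]
Put $\Psi^k=f(\bar x^k)-f^*+N^k+\|g^k\|^2$, which is nonnegative and does not depend on $x^*$. Lemma \ref{lem:desc} now gives $c_1,c_2>0$, independent of $k$, $x^*$ and the thresholds, such that
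\begin{equation}\label{eq:fejer}
V^{k+1}\le V^k-c_1\Psi^k+c_2(\tau^k)^2 .
\end{equation}
Summing over $k<T$ proves \eqref{eq:erg}.

\textbf{Step 2.} Let the thresholds be square-summable. Then $V^k+c_2\sum_{j\ge k}(\tau^j)^2$ is non-increasing, so $V^k$ converges for each $x^*\in X^*$, and $x^k$ is bounded. Also $\sum_k\Psi^k<\infty$. Thus $\Delta^k$, $g^k$, $x^k-\bar x^k$ and $f(\bar x^k)-f^*$ tend to zero, and $\zeta^k\to0$ by \eqref{eq:rec}.

Every cluster point of $x^k$ therefore lies in $X^*$. Take one of them as $x^*$. Then $V^k$ tends to zero along a subsequence, hence along the whole sequence. So $x^k\to x^*$ and $\mu^k-\mu^*=\zeta^k-KE^k\to0$.
\end{proof}

\section{Proof of Theorem \ref{thm:linear}}\label{app:linear}

\begin{proof}
\textbf{Step 1.} Define $Y^k=\ip{Re^k}{K^\dagger\zeta^k}$ and $U^k=V^k+\frac{\gamma\delta_0}4Y^k$, and again omit the index. We have
\[
|Y|\le\sqrt{\Lambda/\ell}\,\|e\|_R\|\zeta\|_{K^\dagger}\le\tfrac12\sqrt{\Lambda/\ell}\,V,\qquad
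\delta_0\le\sqrt{\frac{m\ell}{\Lambda M}}\le\sqrt{\frac\ell\Lambda}\le1 .
\]
Consequently
\begin{equation}\label{eq:equiv}
\tfrac78V\le U\le\tfrac98V .
\end{equation}

\textbf{Step 2.} Put $X=\|e\|^2+\frac14\|\Delta\|^2$. By \eqref{eq:rec},
\begin{align*}
Y^+-Y&=\ip{R\Delta}{K^\dagger\zeta^+}+\ip{Re}{K^\dagger(\zeta^+-\zeta)}\\
&=-\|\zeta^+\|_{K^\dagger}^2+\ip{KE-g}{K^\dagger\zeta^+}+\ip{Re}{K^\dagger K(e+\Delta-E)} .
\end{align*}
By Young's inequality in the seminorm $\|\cdot\|_{K^\dagger}$, the second term is at most $\frac12\|\zeta^+\|_{K^\dagger}^2+\Lambda\|E\|^2+\|g\|^2/\ell$. Since $K^\dagger K$ is an orthogonal projection, the third is at most
\[
\Lambda\|e\|\big(\|e\|+\|\Delta\|+\|E\|\big)\le2\Lambda X+\tfrac12\Lambda\|E\|^2 .
\]
Therefore
\begin{equation}\label{eq:cross}
Y^+-Y\le-\tfrac12\|\zeta^+\|_{K^\dagger}^2+\|g\|^2/\ell+2\Lambda X+\tfrac32\Lambda\|E\|^2 .
\end{equation}

\textbf{Step 3.} In both settings $G\ge m\|e\|^2$ and $S\succeq\frac m2I$, so $\frac12N+G\ge mX$. Add $\gamma\delta_0/4$ times \eqref{eq:cross} to \eqref{eq:desc}. The coefficient of $\|g\|^2$ is negative because $\delta_0\le\ell/M$. The coefficient of $X$ is at most $-\gamma m/2$ because $\delta_0\le m/\Lambda$. With $\Gamma=(17\Lambda+2M)/\gamma$, we get
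\[
U^++B^+\le U+(1-\theta)B-\frac{\gamma m}2X-\frac{\gamma\delta_0}8\|\zeta^+\|_{K^\dagger}^2+\Gamma\|E\|^2 .
\]
The Cauchy--Schwarz inequality gives $\|e^+\|^2\le5X$, so $\|e^+\|_R^2+\frac12\|e^+\|_K^2\le5\Lambda X$. Using \eqref{eq:equiv},
\[
\frac{\gamma m}2X+\frac{\gamma\delta_0}8\|\zeta^+\|_{K^\dagger}^2\ge\frac{\gamma\delta_0}{10}V^+\ge\frac{\gamma\delta_0}{12}U^+\ge\delta U^+ .
\]
Since $1-\theta\le1/(1+\delta)$, the quantity $\tilde U^k=U^k+B^k/(1+\delta)$ satisfies
\[
(1+\delta)\tilde U^{k+1}\le\tilde U^k+\Gamma n(\tau^k)^2 .
\]
Iterating, and using $V^k\le\frac87\tilde U^k$ and $\tilde U^0\le\frac98(V^0+B^0)$, proves \eqref{eq:main}.
\end{proof}

\section{Proof of Theorem \ref{thm:growth}}\label{app:growth}

\begin{proof}
Let $V_*^k$ be the infimum of $V^k$ over $x^*\in X^*$. Since $\Psi^k$ does not depend on $x^*$, inequality \eqref{eq:fejer} also holds for $V_*^k$. We have
\[
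\dist(x^{k+1},X^*)\le\|\Delta^k\|+\|x^k-\bar x^k\|+\sqrt{(f(\bar x^k)-f^*)/\bar m},\qquad \zeta^{k+1}=KE^k-R\Delta^k-g^k .
\]
Hence, for a constant $c_3>0$,
\[
V_*^{k+1}\le\Lambda\dist(x^{k+1},X^*)^2+\|\zeta^{k+1}\|^2/\ell\le c_3\big(\Psi^k+(\tau^k)^2\big).
\]
Together with \eqref{eq:fejer}, this gives $(1+c_1/c_3)V_*^{k+1}\le V_*^k+(c_1+c_2)(\tau^k)^2$. Iterate and use $V_*^k\ge\frac M2\dist(x^k,X^*)^2$.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{app:lower}

\begin{proof}
It suffices to take $p=1$, since further coordinates can be kept at zero. Let $f_i(x_i)=\frac h2x_i^2-b_ix_i$ with $h\in\{m,M\}$, and define the symmetric matrix polynomial
\[
Q(z)=(z-1)^2P+(z-1)hI+(2z-1)K=:z^2P+zQ_1+Q_0 .
\]

\textbf{Step 1.} Subtracting two consecutive primal updates and using $Q(1)x^*=Kx^*=0$ gives
\[
Pe^{k+2}+Q_1e^{k+1}+Q_0e^k=K(2E^{k+1}-E^k).
\]
Suppose that $Q(z)v=0$ for a real $z\ne1$ and a unit vector $v$. Then $\xi^k=\ip v{Pe^{k+1}+(zP+Q_1)e^k}$ obeys
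\[
\xi^{k+1}=z\xi^k+\ip v{K(2E^{k+1}-E^k)} .
\]
The terms containing $x^*$ cancel in $\xi^k$, because $(z-1)((1+z)P+Q_1)=Q(z)-Q(1)$. Since $x^0=0$ and $Px^1=b$, we get $\xi^0=\ip vb$.

Take $b=Av$ with a scalar $A>0$. Without censoring, $\xi^k=Az^k$. With censoring, $\xi^k-Az^k$ is bounded independently of $A$ for each fixed $k$. As $V^0=O(A^2)$, the hypothesis of (ii) gives $(\xi^k)^2\le C'(1+A^2)q^k$, with $C'$ independent of $k$ and $A$. Dividing by $A^2$ and letting first $A\to\infty$ and then $k\to\infty$ shows that
\begin{equation}\label{eq:root}
q\ge z^2 .
\end{equation}

\textbf{Step 2.} Suppose that \eqref{eq:cond} fails and take $h=M$. Then $Q(-1)=4S-2MI$ is not positive definite, while $Q(z)\succ0$ for all sufficiently negative $z$. So $Q(z)$ is singular for some $z\le-1$. Without censoring, $\xi^k$ does not tend to zero, which proves (i). By \eqref{eq:root}, the hypothesis of (ii) forces \eqref{eq:cond}.

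\textbf{Step 3.} We prove $1-q\le8\omega\delta_0$, and may assume $\omega\delta_0\le\frac18$. By \eqref{eq:root}, it suffices to find $t\in(0,4\omega\delta_0]$ at which
\[
Q(1-t)=t^2P-thI+(1-2t)K
\]
is singular.

If $m/\Lambda\le4\ell/M$, take $h=m$ and $t_1=m/\lambda_{\min}(P)=\omega m/\Lambda\le4\omega\delta_0\le\frac12$. Then $Q(1-t_1)\succeq0$. For small $t>0$, the quadratic form of $Q(1-t)$ is negative at the all-ones vector. Hence the smallest eigenvalue vanishes somewhere in $(0,t_1]$.

If $m/\Lambda>4\ell/M$, then $\delta_0=\ell/M$ and $4\ell\Lambda<M^2$. Take $h=M$ and $t_1=2\ell/M$. Consider the plane spanned by the all-ones vector and an eigenvector of $K$ with eigenvalue $\ell$. On its unit vectors, the quadratic form of $Q(1-t_1)$ is at most
\[
t_1^2\Lambda-t_1M+\ell=\ell\,(4\ell\Lambda/M^2-1)<0 .
\]
So the second smallest eigenvalue is negative at $t_1$. It equals $\ell>0$ at $t=0$, and hence vanishes in between.

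\textbf{Step 4.} By \eqref{eq:cond}, $\Lambda>M/2$, so $1/\delta_0\ge\kappa_f/2$. Since $\Lambda\ge c\lambda_{\max}(L_u)$, also $1/\delta_0\ge\sqrt{\kappa_f\Lambda/\ell}\ge\sqrt{\kappa_f}\kappa_G$. Thus $3/\delta_0\ge\kappa_f+\sqrt{\kappa_f}\kappa_G$, which completes (ii).
\end{proof}

\section{Proof of Theorem \ref{thm:osc}}\label{app:osc}

\begin{proof}
\textbf{Step 1.} For $\eta\in(0,1]$ and $b=1+\tau^0$, take
\[
f_i(u,v)=\Lambda\big(\eta\,h(u,v)-b\sigma_iv\big).
\]
For (ii), let $h=\frac12(u^2+v^2)$ and $\eta=m/\Lambda$. For (i), let $\eta\le M/\Lambda$ and
\[
h(u,v)=H(\varrho)-(u+1),\qquad \varrho=\sqrt{(u+1)^2+v^2},\qquad
H(\varrho)=\begin{cases}(1+\varrho^2)/2,&\varrho\le1,\\ \varrho,&\varrho\ge1.\end{cases}
\]
This $h$ is a Huber function plus an affine function, so it is convex with a $1$-Lipschitz gradient. It is nonnegative and vanishes on the half-line $\{u\ge0,v=0\}$. For $u\ge0$,
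\begin{equation}\label{eq:drift}
-\partial_uh=1-\frac{u+1}\varrho=\frac{v^2}{\varrho(\varrho+u+1)}\ge0 .
\end{equation}
Since $\sum_i\sigma_i=0$, we have $\sum_if_i=n\Lambda\eta h$, which has a minimizer in both cases.

The graph is regular, so $P=\Lambda I$, and $h$ is even in $v$. By induction, all nodes broadcast at the same times, and
\[
x_i^k=(u^k,\sigma_iv^k),\qquad \hat x_i^k=(\hat u^k,\sigma_i\hat v^k),\qquad \mu_i^k=\big(0,\sigma_i\Lambda(\nu^k+b)\big),
\]
where $u^0=v^0=0$, $\nu^0=-b$ and
\begin{equation}\label{eq:scalar}
\begin{gathered}
u^{k+1}=u^k-\eta\,\partial_uh(u^k,v^k),\qquad
v^{k+1}=v^k-\nu^k-s\hat v^k-\eta\,\partial_vh(u^k,v^k),\\
\nu^{k+1}=\nu^k+s\hat v^{k+1}.
\end{gathered}
\end{equation}
In (ii), $u^k=0$. In (i), $u^k$ is non-decreasing and nonnegative by \eqref{eq:drift}. In both cases $\nabla h(u^k,0)=0$, and so $\|\nabla h(u^k,v^k)\|\le|v^k|$.

\textbf{Step 2.} Put $Z^k=|v^k|+|\nu^k|$. Let $k$ be zero or a broadcast time, and suppose that
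\begin{equation}\label{eq:inv}
\tau^k\le6Z^k/a .
\end{equation}
This holds at $k=0$. Let $k+T$ be the next broadcast time, with $T=\infty$ if there is none. We show in Steps 3 and 4 that $T\le2J$ and that \eqref{eq:inv} holds at $k+T$.

Write $v_t=v^{k+t}$, and likewise $u_t,\nu_t,Z_t$. By \eqref{eq:scalar}, $\nu_t=\nu_0+tsv_0$ for $t<T$. For finite $t\le T$ it follows that
\begin{equation}\label{eq:poly}
v_t=v_0-\phi(t)+r_t,\qquad \phi(t)=t\nu_0+\tfrac12st(t+1)v_0,
\end{equation}
where both $|r_t|$ and $|u_t-u_0|$ are at most $\eta\sum_{j<t}|v_j|$. Also $|v_{t+1}|\le2|v_t|+(t+1)Z_0$ for $t<T$. So for $t\le\min\{T,2J\}$, $|v_t|$ is at most $Z_0$ times a constant depending only on $J$. There is therefore $\eta_0\in(0,1]$, depending only on $a$, such that $\eta\le\eta_0$ implies
\begin{equation}\label{eq:rem}
|r_t|\le\tfrac a2Z_0,\qquad |u_t-u_0|\le\tfrac a2Z_0\qquad\text{for }t\le\min\{T,2J\}.
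\end{equation}
We assume $\eta\le\eta_0$ from now on.

\textbf{Step 3.} Let $\Phi=\max\{|\phi(J)|,|\phi(2J)|\}$. The identity
\[
\frac{\phi(2J)}{2J}-\frac{\phi(J)}J=\frac{sJv_0}2
\]
gives $sJ|v_0|\le3\Phi/J$. Hence $|\nu_0|\le\Phi/J+sJ|v_0|\le4\Phi/J$, and $|v_0|\le\Phi/J$ because $sJ\ge3$. Thus $\Phi\ge JZ_0/5\ge7Z_0/a$.

If $T>2J$, then $|v_t-v_0|<\tau^{k+t}\le\tau^k\le6Z_0/a$ for $t=J$ and $t=2J$. By \eqref{eq:poly} and \eqref{eq:rem}, this gives $\Phi<(6/a+a/2)Z_0\le7Z_0/a$, a contradiction. So $T\le2J$.

\textbf{Step 4.} We have $|\nu_{T-1}|=|\nu_T-sv_T|\le Z_T$. Substituting $\nu_0=\nu_{T-1}-(T-1)sv_0$ into \eqref{eq:poly} yields
\[
\big(1+\tfrac12sT(T-3)\big)v_0=v_T+T\nu_{T-1}-r_T .
\]
The coefficient of $v_0$ equals $1-s$ for $T=1,2$, equals $1$ for $T=3$, and is at least $sT^2/8$ for $T\ge4$. By the choice of $a$, which implies $a\le\frac1{16}$, it is at least $aT^2$ in every case. Thus $T|v_0|\le2Z_T/a+Z_0/2$.

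The formula for $\nu_0$ also gives $Z_0\le Z_T+T|v_0|$, so $Z_0\le(2+4/a)Z_T$. Since the nodes broadcast at time $k+T$,
\[
\tau^{k+T}\le|u_T-u_0|+|v_T|+|v_0|\le Z_T+(1+\tfrac a2)Z_0\le\big(5+a+\tfrac4a\big)Z_T\le\frac{6Z_T}a .
\]
This completes the induction.

\textbf{Step 5.} Let $k_0=0$, and let $k_1<k_2<\cdots$ be the broadcast times. We have shown that $k_{j+1}-k_j\le2J$ and that \eqref{eq:inv} holds at each $k_j$. At $k=k_j$ we have $\hat v^k=v^k$, so \eqref{eq:scalar} gives $|\nu^k|\le|v^{k+1}|+2|v^k|$. Therefore
\begin{equation}\label{eq:persist}
|v^{k_j}|+|v^{k_j+1}|\ge\tfrac13Z^{k_j}\ge\tfrac a{18}\tau^{k_j}.
\end{equation}
In (ii), $x^*=0$ and $\|x^k\|=\sqrt n|v^k|$, so that part is proved.

In (i), suppose that the non-decreasing sequence $u^k$ is bounded. Then its increments are summable. The first expression in \eqref{eq:drift} shows that $v^k\to0$, and the second then shows that $\sum_k(v^k)^2<\infty$. By monotonicity of the thresholds and \eqref{eq:persist},
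\[
\sum_k(\tau^k)^2\le2J\sum_j(\tau^{k_j})^2<\infty,
\]
contrary to the hypothesis. Hence $u^k\to\infty$.
\end{proof}

\end{document}
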